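\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\title{Random walks conditioned on small self-intersection local times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract:} We consider a centered random walk on $\Z$, conditioned to have a $p$-fold self-intersection local time at most $nh^{p-1}$ at time $n$, where $1\ll h\ll\sqrt n$. We show that its path is close to a straight line of slope $\pm v_p/h$. The constant $v_p$ does not depend on the law of the steps, and is given by the ground state of a planar Schr\"odinger operator. This proves the law of large numbers conjectured by M\"orters and Sidorova. We also find the logarithmic asymptotics of the probability of the constraint and the limit distribution of the local times. All values $p\in(1,\infty]$ are covered, and the constants are computed in several cases.

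\section*{Introduction}

Let $(S_i)_{i\ge0}$ be a random walk on $\Z$, let $\ell_n(x)$ be its number of visits to $x$ before time $n$, and put
$$\Lambda_n=\sum_{x\in\Z}\ell_n(x)^p\qquad(p>1).$$
This quantity is at least $n$, and is typically of order $n^{(p+1)/2}$. There are two natural ways to make the walk self-repelling: one can weight its law by $e^{-\gamma\Lambda_n}$, or one can condition $\Lambda_n$ to be small.

For $p=2$, the first way gives the Domb--Joyce model. Greven and den Hollander \cite{GH} proved that it is ballistic. Van der Hofstad, den Hollander and K\"onig analysed its Brownian version with the Ray--Knight theorems \cite{HHK1}, and then found the asymptotics of the speed as $\gamma\to0$ for general steps \cite{HHK2}.

The second way was introduced by M\"orters and Sidorova \cite{MS}. They condition the simple random walk on $\{\Lambda_n\le nh^{p-1}\}$, with $1\ll h\ll\sqrt n$, and prove that $\max_{i\le n}|S_i|$ then lies between two constant multiples of $n/h$ with probability tending to one. They conjecture a law of large numbers, namely that the ratio converges to a constant.

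Related results are known for Brownian motion. A small deviation constant for $\int (L^x_1)^p\,dx$ exists by \cite{HHK1} for $p=2$, and by unpublished work of X.~Chen and W.~Li, reported in \cite{MO}, for general $p$. The case $p=\infty$, in which the maximal local time is bounded, was studied by Benjamini and Berestycki \cite{BB} and by Mottram \cite{Mo}.

In this article we prove the conjecture and identify the constant. The result holds for the whole path, for every centered walk with an exponential moment, and for every $p\in(1,\infty]$.

As in \cite{HHK2}, we cut the walk into blocks on which it is close to a Brownian motion. This gives the speed of a typical block, but it does not prevent successive blocks from going in opposite directions. To exclude this, we regard the local time of the past as a potential which varies in space, and we bound the weight of the next block uniformly in that potential. Such a bound is available because, once the duration of the block is integrated out, its weight is a product of self-adjoint semigroups.

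The article has six sections. Section 1 contains the notation and the main theorem. In Section 2 we bound some functionals of Brownian local times. In Section 3 we bound the probability of the constraint from below. In Section 4 we estimate the contributions of the blocks and their overlap, and in Section 5 we prove the Theorem. Section 6 treats four examples:

\medskip\noindent
1) the simple random walk, in the normalization of \cite{MS};\\
2) the case $p=2$, related to the constants of the Edwards model;\\
3) the case $p=3$, where $v_3=\sqrt\pi$;\\
4) the case $p=\infty$ of walks with bounded local time.

\medskip\noindent
A reader who accepts Propositions 2 and 3 can go directly to Section 4, after reading the notation at the beginning of Sections 2 and 3.

\section{Notation and statement of the main theorem}

Throughout, $(S_i)_{i\ge0}$ is a random walk on $\Z$ started at $0$. Its steps are i.i.d., centered, and of variance $\sigma^2>0$. We assume that their support generates the group $\Z$, and that $\E[e^{c|S_1|}]<\infty$ for some $c>0$. We put
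$$\ell_n(x)=\#\{0\le i<n:\ S_i=x\}.$$
We fix $p\in(1,\infty]$ and a sequence $h=h_n$ such that $h_n\to\infty$ and $h_n/\sqrt n\to0$. Thus
$$N=\frac{n}{\sigma^2h^2}\longrightarrow\infty.$$

\head{Definition 1} (the constraint). \textit{We put $\mathcal C_n=\{\Lambda_n\le nh^{p-1}\}$ if $p<\infty$, and $\mathcal C_n=\{\max_x\ell_n(x)\le h\}$ if $p=\infty$.}

\medskip
The constants of the Theorem come from an eigenvalue problem. For $p<\infty$, let $\mu_p$ be the lowest eigenvalue of $-2\Delta+|z|^{p-1}$ in $L^2(\R^2)$, and put
$$\beta=\Big(\frac{2\mu_p}{p+1}\Big)^{\frac{p+1}{p-1}},\qquad\Phi(u)=\beta u^p.$$
For $p=\infty$, put $\beta=0$, $\Phi=0$ on $[0,1]$ and $\Phi=+\infty$ on $(1,\infty)$. Consider the quadratic form
$$\mathcal E(f)=\int_0^\infty\big(2uf'(u)^2+\Phi(u)f(u)^2\big)\,du$$
in $L^2(u\,du)$. It is the radial part of $-2\Delta+\beta|z|^{p-1}$ if $p<\infty$, and of the Dirichlet operator $-2\Delta$ in the unit disc if $p=\infty$. Hence its spectrum is discrete and its lowest eigenvalue is simple.

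\head{Definition 2} (the ground state). \textit{Let $a$ be this eigenvalue, and let $\psi\ge0$ be the corresponding eigenfunction, normalized by $\int_0^\infty u\psi(u)^2du=1$. We put}
$$\kappa=\kappa_p=a-\beta,\qquad v=v_p=\int_0^\infty\psi(u)^2\,du.$$

The function $\psi$ is continuous, and is positive on $[0,\infty)$ (on $[0,1)$ if $p=\infty$). For $p<\infty$, scaling gives $a=\mu_p\beta^{2/(p+1)}$, and $\beta$ has been chosen so that the derivative of this expression in $\beta$ equals one. By the Feynman--Hellmann formula,
\begin{equation}\label{virial}
\int_0^\infty u^p\psi(u)^2du=1\qquad(p<\infty).
\end{equation}
In all cases, therefore, $\kappa=2\int_0^\infty u\psi'(u)^2du>0$.

\head{Theorem.} \textit{Let $\xi$ be the sign of $S_n$. The following statements hold as $n\to\infty$.}

\medskip\noindent\textit{1) One has $\log\Pb(\mathcal C_n)\sim-\kappa_pN$.}

\medskip\noindent\textit{2) For every $\delta>0$ there is $c>0$ such that, for $n$ large,}
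$$\Pb\Big(\max_{0\le i\le n}\Big|S_i-\xi\,\frac{v_p}{h}\,i\Big|>\delta\,\frac nh\ \Big|\ \mathcal C_n\Big)\le e^{-cN}.$$

\noindent\textit{3) For every bounded continuous function $g$ on $\R_+$ and every $\delta>0$, there is $c>0$ such that, for $n$ large,}
$$\Pb\Big(\Big|\frac1n\sum_{i=0}^{n-1}g\Big(\frac{\ell_n(S_i)}h\Big)-\int_0^\infty g(u)\,u\psi(u)^2du\Big|>\delta\ \Big|\ \mathcal C_n\Big)\le e^{-cN}.$$

\noindent\textit{4) Let $p<\infty$ and $\gamma_n=\beta/(\sigma^2h^{p+1})$. Then $\log\E[e^{-\gamma_n\Lambda_n}]\sim-aN$. Moreover, 2) and 3) remain true if $\Pb(\,\cdot\,|\,\mathcal C_n)$ is replaced by the probability measure with density proportional to $e^{-\gamma_n\Lambda_n}$.}

\head{Remark 1.1.} By H\"older's inequality, the constraint only forces the walk to visit $n/h$ sites. On the other hand, $v_p$ is the mean of $1/u$ under the probability measure $u\psi(u)^2du$. So $v_p>1$, by (\ref{virial}) and Jensen's inequality if $p<\infty$, and trivially if $p=\infty$. The walk goes faster than it has to. This is the entropic repulsion observed for Brownian motion in \cite{BB}.

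\head{Remark 1.2.} Every sequence with $n^{-(p+1)/2}\ll\gamma_n\ll1$ is of the form considered in 4). For $p=2$, the values of the free energy and of the speed given by 4) are those of \cite{HHK2}.

\section{An upper bound for functionals of Brownian local times}

Let $B$ be a standard Brownian motion, let $L_t=(L_t^x)_{x\in\R}$ be its local times, and let $J_t$ be the interval with endpoints $0$ and $B_t$.

For $l,y\ge0$, let $Y^{l,y}$ be the following continuous process indexed by $\R$. It equals $l$ at $0$. To the right of $0$, it evolves as a squared Bessel process of dimension $2$ (BESQ(2)) up to $y$, and as a BESQ(0) afterwards. To the left of $0$, it evolves as an independent BESQ(0). For $y<0$, let $Y^{l,y}$ be the mirror image of $Y^{l,-y}$. For every measurable $H\ge0$,
\begin{equation}\label{RK}
\int_0^\infty\E[H(B_t,L_t)]\,dt=\int_\R dy\int_0^\infty dl\ \E[H(y,Y^{l,y})].
\end{equation}
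This identity combines the Ray--Knight theorems with a decomposition of the Wiener measure due to Biane and Yor \cite{BY} and Leuridan \cite{Le}. We use it in the form given by Najnudel \cite[proof of Proposition 2]{Na}. Since $t=\int L_t^x\,dx$, the functional $H$ may also depend on $t$.

We recall that BESQ(2) is symmetric with respect to the Lebesgue measure on $\R_+$, with Dirichlet form $\int2uf'^2du$.

For a bounded continuous function $G$ on $\R_+$, we put $\langle G\rangle=\int_0^\infty G\psi^2du$ and
$$a(G)=\inf\Big\{\mathcal E(f)-\int_0^\infty Gf^2du\ :\ \int_0^\infty uf^2du=1\Big\}.$$
In particular $a(0)=a$ and $\langle1\rangle=v$.

\head{Lemma 2.1.} \textit{The number $a(G)$ is finite, the map $\eta\mapsto a(G+\eta)$ is continuous on $\R$, and}
$$a(\theta G)=a-\theta\langle G\rangle+O(\theta^2)\qquad(\theta\to0).$$

\head{Proof.} An integration by parts gives
$$\int f^2du=-2\int uff'\,du\le2\Big(\int uf^2du\Big)^{1/2}\Big(\int uf'^2du\Big)^{1/2}.$$
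So the form $\int Gf^2du$ is bounded relative to $\mathcal E$ in $L^2(u\,du)$, with relative bound zero, and $a(G)$ is finite. The map $\eta\mapsto a(G+\eta)$ is finite and concave, hence continuous. The expansion is the first order perturbation formula for the isolated simple eigenvalue $a$ (see \cite[Chapter VII, \S4]{Ka}). \cqfd

The next lemma controls the local times outside $J_t$. For $b>0$, put
$$\chi_b(l)=\E\Big[\exp\int_0^\infty\big(bY_x-\Phi(Y_x)\big)dx\Big],$$
where $Y$ is a BESQ(0) started at $l$.

\head{Lemma 2.2.} \textit{There exists $\tilde a>a$ such that $\chi_b\in L^2(\R_+,dl)$ for all $0<b<\tilde a$.}

\head{Proof.} Suppose that $f$ is positive, square integrable and of class $C^2$ on $[0,\infty)$, and that
\begin{equation}\label{super}
2uf''+(bu-\Phi)f\le0.
\end{equation}
Then $f(Y_x)\exp\int_0^x(bY-\Phi(Y))$ is a nonnegative supermartingale. Since $Y$ is absorbed at $0$, we get $\chi_b\le f/f(0)$. For $p=\infty$, paths which exceed $1$ do not contribute, so $f$ is only needed on $[0,1]$.

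If $p=\infty$, then $a=2j_0^2$, where $j_0<\pi$ is the first positive zero of the Bessel function of order zero. We take $\tilde a=2\pi^2$ and $f(u)=\sin\big(\pi(u+\varepsilon)/(1+2\varepsilon)\big)$ with $\varepsilon>0$ small.

If $p<\infty$, let $\tilde a$ be the lowest eigenvalue of $-2\,d^2/du^2+\beta u^{p-1}$ on $(0,\infty)$, with a Dirichlet condition at $0$. Write its eigenfunction as $\sqrt u\,q(u)$. Then $q(0)=0$, and
$$\tilde a\int uq^2du=\mathcal E(q)+\frac12\int\frac{q^2}u\,du>a\int uq^2du.$$
Thus $\tilde a>a$. Given $b<\tilde a$, choose $\beta_1<\beta$ such that the same problem with $\beta_1$ in place of $\beta$ has a lowest eigenvalue $a_1>b$. Let $\varphi>0$ be its eigenfunction. For small $\varepsilon>0$,
$$\beta_1(u+\varepsilon)^{p-1}-a_1\le\beta u^{p-1}-b\qquad\text{for all }u\ge0.$$
Hence $f(u)=\varphi(u+\varepsilon)$ satisfies (\ref{super}). \cqfd

From now on, $A$ denotes a finite union of intervals of $\R$. We put
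$$F_t(G,A)=\exp\Big(-\int_\R\Phi(L_t^x)\,dx+\int_{J_t\cap A}G(L_t^x)\,dx\Big).$$

\head{Proposition 2.} \textit{Let $G$ be bounded and continuous, and let $b>0$.}

\noindent\textit{1) If $b<\min(a(G),\tilde a)$, there is $C$ such that $\E[F_T(G,\R)]\le Ce^{-bT}$ for all $T\ge1$.}

\noindent\textit{2) If $b<\min(a(G),a)$, there is $C$ such that $\E[F_T(G,A)]\le Ce^{-bT}$ for all $T\ge1$ and all $A$.}

\head{Proof.} By Lemma 2.1, there is $\eta>0$ such that $b\le a(G+\eta)$. This means that, for all $f$,
$$\int2uf'^2du-\int(bu-\Phi+G)f^2du\ge\eta\int f^2du.$$
So the Feynman--Kac semigroup of BESQ(2) with potential $bu-\Phi+G$, which is self-adjoint in $L^2(du)$, has norm at most $e^{-\eta x}$ at time $x$. In case 2), we decrease $\eta$ so that the same holds for the potential $bu-\Phi$.

We apply (\ref{RK}) to $e^{bt}F_t(G,A)$, with $A=\R$ in case 1). The Markov property gives
$$\int_0^\infty e^{bt}\,\E[F_t(G,A)]\,dt=\int_\R\big(\chi_b,U_y\chi_b\big)_{L^2(du)}\,dy.$$
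Here $U_y$ is a finite product of operators from the two semigroups. The first semigroup is used on the pieces of the interval between $0$ and $y$ which lie in $A$, and the second on the other pieces. Hence $\|U_y\|\le e^{-\eta|y|}$, and
\begin{equation}\label{lap}
\int_0^\infty e^{bt}\,\E[F_t(G,A)]\,dt\le\frac2\eta\,\|\chi_b\|_2^2.
\end{equation}
The right-hand side is finite by Lemma 2.2, and does not depend on $A$.

Now let $T-1\le t\le T$, and let $R$ be the length of the interval $B([t,T])$. Outside this interval, $L_T$ coincides with $L_t$ and $J_T$ coincides with $J_t$. Moreover $\Phi(L_T)\ge\Phi(L_t)$ everywhere. Therefore
$$F_T(G,A)\le F_t(G,A)\,e^{2\|G\|_\infty R}.$$
The variable $R$ is independent of $(B_r)_{r\le t}$, and is stochastically smaller than the range of $B$ on $[0,1]$. So $\E[F_T(G,A)]\le C'\,\E[F_t(G,A)]$, where $C'$ depends only on $\|G\|_\infty$. We integrate over $t\in[T-1,T]$ and use (\ref{lap}). \cqfd

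\section{A lower bound for the probability of the constraint}

We first describe the blocks. Let $T\ge1$ be fixed, and put
$$s=\sigma^2h,\qquad m=\lfloor T\sigma^2h^2\rfloor,\qquad K=\lfloor n/m\rfloor.$$
Then $sN=n/h$ and $KT/N\to1$. For $k\ge1$, define
$$x_k=\frac{S_{km}}s,\qquad\lambda_k(x)=\frac1h\,\big(\ell_{km}-\ell_{(k-1)m}\big)(\lfloor sx\rfloor),$$
with $x_0=0$. Let $I_k$ be the interval with endpoints $x_{k-1}$ and $x_k$. The pairs $(x_k-x_{k-1},\lambda_k(x_{k-1}+\cdot))$ are i.i.d.

We also put $\lambda(x)=\ell_n(\lfloor sx\rfloor)/h$, so that
$$\int\lambda=N,\qquad\sum_{k=1}^K\lambda_k\le\lambda\le\sum_{k=1}^{K+1}\lambda_k.$$
The event $\mathcal C_n$ is $\{\int\lambda^p\le N\}$ if $p<\infty$, and $\{\sup\lambda\le1\}$ if $p=\infty$.

We use Borodin's invariance principle \cite{Bo}, valid for centered walks of finite variance whose steps generate $\Z$. It provides a coupling with a Brownian motion such that, in probability as $n\to\infty$,
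\begin{equation}\label{inv}
\sup_{t\le T}\big|s^{-1}S_{\lfloor t\sigma^2h^2\rfloor}-B_t\big|+\sup_{x\in\R}\big|\lambda_1(x)-L_T^x\big|\longrightarrow0.
\end{equation}

\head{Proposition 3.} \textit{One has $\liminf_{n\to\infty}N^{-1}\log\Pb(\mathcal C_n)\ge-\kappa$.}

\medskip
For the proof, we need Brownian paths which can be put end to end with little overlap. Given $\delta>0$, let $E_t$ be the event on which:

\medskip\noindent
(i) $B_t>2$, and the support of $L_t$ is contained in $(-1,B_t+1)$;\\
(ii) $L_t^x<1/2$ for $x\le1$ and for $x\ge B_t-1$;\\
(iii) $\int(L_t^x)^p\,dx<(1+\delta)t+2$ if $p<\infty$, and $\sup_xL_t^x<1+\delta$ if $p=\infty$.

\head{Lemma 3.} \textit{There are arbitrarily large $T$ such that $\Pb(E_T)\ge e^{-(\kappa+2\delta)T}$.}

\head{Proof of Lemma 3.} It is enough to show that
\begin{equation}\label{div}
\int_0^\infty e^{(\kappa+\delta)t}\,\Pb(E_t)\,dt=\infty.
\end{equation}
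The Feynman--Kac semigroup of BESQ(2) with potential $au-\Phi$ leaves $\psi$ invariant. So there is a stationary Markov process $(Y_x)_{x\ge0}$, whose law $\Q$ has on $[0,y]$ the density
$$\frac1v\,\psi(Y_0)\psi(Y_y)\exp\int_0^y\big(aY_x-\Phi(Y_x)\big)dx$$
with respect to BESQ(2) started from the Lebesgue measure. Its marginal law is $\psi^2du/v$. It is ergodic because the eigenvalue $a$ is simple. If $p=\infty$, it stays in $[0,1]$.

For $y>2$, let $D_y$ be the event that $Y\le1/4$ on $[0,1]\cup[y-1,y]$. If $p<\infty$, we also require on $D_y$ that
\begin{equation}\label{ratio}
\Big(1-\frac\delta\beta\Big)\int_0^yY_x\,dx\le\int_0^yY_x^p\,dx\le(1+\delta)\int_0^yY_x\,dx.
\end{equation}
By the ergodic theorem and (\ref{virial}), the $\Q$-probability of (\ref{ratio}) tends to one as $y\to\infty$. By ergodicity again,
$$\frac1r\int_2^r\Q(D_y)\,dy\underset{r\to\infty}{\longrightarrow}\Q\big(Y\le\tfrac14\text{ on }[0,1]\big)^2>0.$$
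In particular $\int_2^\infty\Q(D_y)\,dy=\infty$.

A BESQ(0) started in $[0,1/4]$ stays below $1/2$ and is absorbed before time $1$ with probability at least some $c_0>0$. Suppose that the BESQ(2) part of $Y^{l,y}$ is in $D_y$ (and stays in $[0,1]$ if $p=\infty$), and that both BESQ(0) parts behave in this way. Then $(y,Y^{l,y})$ satisfies (i)--(iii). By (\ref{RK}), the integral in (\ref{div}) is therefore at least
$$c_0^2\,v\int_2^\infty\Q\bigg[\frac{\one_{D_y}}{\psi(Y_0)\psi(Y_y)}\exp\int_0^y\big((\delta-\beta)Y_x+\Phi(Y_x)\big)dx\bigg]dy.$$
On $D_y$, the exponent is nonnegative. This follows from (\ref{ratio}) if $p<\infty$, and from $\beta=0$ if $p=\infty$. Since $\psi$ is bounded on $[0,1/4]$, we obtain (\ref{div}). \cqfd

\head{Proof of Proposition 3.} Take $\delta\in(0,1)$, and take $T\ge4/\delta$ as in Lemma 3. We say that the $k$-th block is good if the pair $(x_k-x_{k-1},\lambda_k(x_{k-1}+\cdot))$ satisfies (i)--(iii) with $t=T$.

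The inequalities in (i)--(iii) are strict, and the support of $L_T$ is almost surely $B([0,T])$. So (\ref{inv}) shows that, for $n$ large, a block is good with probability at least $\frac12\Pb(E_T)\ge e^{-(\kappa+3\delta)T}$.

Suppose that the first $K+1$ blocks are good. By (i), the functions $\lambda_j$ and $\lambda_k$, $j<k$, can both be nonzero at $x$ only if $k=j+1$ and $|x-x_j|<1$. At such a point their sum is less than $1$, by (ii). If $p=\infty$, it follows that $\sup\lambda<1+\delta$. If $p<\infty$, it follows that, for $n$ large,
$$\int\lambda^p\le(K+1)\big((1+\delta)T+4\big)\le(1+3\delta)N.$$
Put $r=1+\delta$ in the first case, and $r=(1+3\delta)^{1/(p-1)}$ in the second. We have shown that the constraint with $rh$ in place of $h$ has probability at least $e^{-(\kappa+3\delta+o(1))N}$.

We apply this to the sequence $h_n/r$, which multiplies $N$ by $r^2$, and we let $\delta\to0$. \cqfd

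\section{Estimation of the contributions of the blocks}

Put
$$w_n=\exp\Big(-\int_\R\Phi(\lambda(x))\,dx\Big).$$
This weight is $e^{-\gamma_n\Lambda_n}$ if $p<\infty$, and $\one_{\mathcal C_n}$ if $p=\infty$. In both cases,
\begin{equation}\label{weight}
\one_{\mathcal C_n}\le e^{\beta N}w_n,\qquad w_n\le\prod_{k=1}^K\exp\Big(-\int\Phi(\lambda_k)\Big).
\end{equation}
The second inequality holds because $\Phi$ is nondecreasing and superadditive.

We say that a sequence of events $(D_n)$ is \emph{negligible} if
$$\limsup_{n\to\infty}N^{-1}\log\E[w_n\one_{D_n}]<-a.$$
A finite union of negligible sequences is negligible.

For fixed $T$ and $c$, the exponential moment assumption gives $\E[e^{\pm cx_1}]\to e^{c^2T/2}$. By Doob's inequality,
\begin{equation}\label{expmom}
\limsup_{n\to\infty}\E\Big[\exp\Big(\frac cs\max_{i\le m}|S_i|\Big)\Big]<\infty\qquad\text{for every }c>0.
\end{equation}

We first transfer Proposition 2 to one block. Put
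$$\tilde F_n(G,A)=\exp\Big(-\int_\R\Phi(\lambda_1)+\int_{I_1\cap A}G(\lambda_1)\Big).$$

\head{Lemma 4.} \textit{Under the assumption of part 1) of Proposition 2, for all large $T$,}
$$\limsup_{n\to\infty}\E[\tilde F_n(G,\R)]<e^{-bT}.$$
\textit{Under the assumption of part 2), for all large $T$,}
$$\limsup_{n\to\infty}\ \sup_A\E[\tilde F_n(G,A)]<e^{-bT}.$$

\head{Proof.} We use the coupling (\ref{inv}). Passing to subsequences, we may assume that the convergence is almost sure. The integrals $\int_{I_1\cap A}G(\lambda_1)$ and $\int_{J_T\cap A}G(L_T)$ differ by at most
$$r_n=\|G\|_\infty|x_1-B_T|+\int_{J_T}|G(\lambda_1)-G(L_T)|,$$
which tends to zero and does not depend on $A$. Hence
$$\sup_A\big(\tilde F_n(G,A)-F_T(G,A)\big)_+\le e^{\|G\|_\infty|B_T|}\Big(e^{r_n-\int\Phi(\lambda_1)}-e^{-\int\Phi(L_T)}\Big)_+.$$
Since $\Phi$ is lower semicontinuous, Fatou's lemma shows that the right-hand side tends to zero almost surely. The left-hand side is also at most $e^{\|G\|_\infty|x_1|}$, which is bounded in $L^2$ by (\ref{expmom}). So it tends to zero in $L^1$.

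It remains to apply Proposition 2 with a number $b'$ slightly larger than $b$, and to take $T$ so large that $Ce^{-b'T}<e^{-bT}$. \cqfd

The next statement is a law of large numbers for the blocks taken separately. For $0\le j\le K$, put
$$\Sigma_j(G)=\sum_{k=1}^j\int_{I_k}G(\lambda_k(x))\,dx.$$

\head{Proposition 4.1.} \textit{Let $G$ be bounded and continuous, and let $\delta>0$. For all large $T$, the events}
$$\Big\{\max_{j\le K}\big|\Sigma_j(G)-jT\langle G\rangle\big|>\delta N\Big\}$$
\textit{form a negligible sequence.}

\head{Proof.} By Lemmas 2.1 and 2.2, we can fix $\theta>0$ so small that the numbers
$$b_0=a-\frac{\theta\delta}2,\qquad b_1=a-\theta\langle G\rangle-\frac{\theta\delta}2$$
are positive and satisfy $b_1<\min(a(\theta G),\tilde a)$. We use (\ref{weight}) and the independence of the blocks. We apply Lemma 4 with $(\theta G,b_1)$ to the first $j$ blocks, and with $(0,b_0)$ to the others. For $T$ large, then $n$ large, and all $j\le K$, this gives
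$$\E\big[w_ne^{\theta\Sigma_j(G)}\big]\le e^{-b_1jT-b_0(K-j)T}=e^{-b_0KT+\theta\langle G\rangle jT}.$$
By Markov's inequality,
$$\E\big[w_n\one_{\Sigma_j(G)>jT\langle G\rangle+\delta N}\big]\le e^{-b_0KT-\theta\delta N}=e^{-(a+\theta\delta/2+o(1))N}.$$
We sum over the $O(N)$ values of $j$, and we repeat the argument with $-G$. \cqfd

We now show that the blocks hardly overlap. Writing $|\cdot|$ for the Lebesgue measure, put
$$\mathcal O_n=\sum_{k=1}^K|I_k|-\Big|\bigcup_{k=1}^KI_k\Big|.$$

\head{Proposition 4.2.} \textit{Let $\delta>0$. For all large $T$, the events $\{\mathcal O_n>\delta N\}$ form a negligible sequence.}

\head{Proof.} For $\varepsilon\in(0,1)$, let
$$A_k=\{x:\ \lambda_1(x)+\dots+\lambda_{k-1}(x)\ge\varepsilon\}.$$
This is a finite union of intervals, determined by the first $k-1$ blocks. Fix $x$, and consider the indices $k$ such that $x\in I_k$ and $\lambda_k(x)\ge\varepsilon$. All of them, except possibly the first, satisfy $x\in A_k$. Integrating over $x$, we get
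\begin{equation}\label{split}
\mathcal O_n\le\sum_{k=1}^K\big|I_k\cap\{\lambda_k<\varepsilon\}\big|+\sum_{k=1}^K|I_k\cap A_k|.
\end{equation}

Let $G_\varepsilon$ be a continuous function such that $\one_{[0,\varepsilon]}\le G_\varepsilon\le\one_{[0,2\varepsilon]}$. We fix $\varepsilon$ so small that $\langle G_\varepsilon\rangle<\delta/4$. The first sum in (\ref{split}) is at most $\Sigma_K(G_\varepsilon)$. By Proposition 4.1, for all large $T$, it exceeds $\delta N/2$ only on a negligible sequence of events.

For the second sum, define
$$\Psi(u)=\begin{cases}\min\big(1,\ \Phi(u+\varepsilon)-\Phi(u)-\Phi(\varepsilon)\big)&\text{if }p<\infty,\\ \min\big(1,\ (u-1+\varepsilon)_+\big)&\text{if }p=\infty.\end{cases}$$
This function is bounded, continuous and nonnegative, and $\langle\Psi\rangle>0$. Moreover,
$$\Phi(u'+u)\ge\Phi(u')+\Phi(u)+\Psi(u)\qquad\text{for }u'\ge\varepsilon,\ u\ge0.$$
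For $p<\infty$, this follows from the convexity of $\Phi$. For $p=\infty$, the left-hand side is infinite whenever $\Psi(u)>0$. Adding the blocks one at a time, we obtain
\begin{equation}\label{gain}
\int\Phi(\lambda)\ge\sum_{k=1}^K\Big(\int\Phi(\lambda_k)+\int_{A_k}\Psi(\lambda_k)\Big).
\end{equation}

Choose $\rho>0$ such that $\rho v<\langle\Psi\rangle$. By Lemma 2.1, there is $\theta\in(0,1]$ such that the function $G=\theta(\rho-\Psi)$ satisfies $a(G)\ge a$. By (\ref{gain}),
$$w_n\exp\Big(\theta\rho\sum_{k=1}^K|I_k\cap A_k|\Big)\le\prod_{k=1}^K\exp\Big(-\int\Phi(\lambda_k)+\int_{I_k\cap A_k}G(\lambda_k)\Big).$$
Given the first $k-1$ blocks, the $k$-th factor has the law of $\tilde F_n(G,A)$ with $A=A_k-x_{k-1}$.

Fix $b>0$ with $a-\theta\rho\delta/4<b<a$. By the second part of Lemma 4, for $T$ large and then $n$ large, the conditional expectation of each factor is at most $e^{-bT}$. Therefore
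$$\E\big[w_n\one_{\sum_k|I_k\cap A_k|>\delta N/2}\big]\le e^{-bKT-\theta\rho\delta N/2}\le e^{-(a+\theta\rho\delta/4+o(1))N}.$$
Together with (\ref{split}), this proves the proposition. \cqfd

\section{Proof of the main Theorem}

We begin with the logarithmic asymptotics. By (\ref{weight}) and Lemma 4 with $G=0$, we have $\E[w_n]\le e^{-(a+o(1))N}$. By (\ref{weight}) and Proposition 3,
$$e^{-(\kappa+o(1))N}\le\Pb(\mathcal C_n)\le e^{\beta N}\,\E[w_n].$$
Since $\kappa=a-\beta$, this proves 1) and the first assertion of 4).

It also shows that, if $(D_n)$ is negligible, there is $c>0$ such that $\Pb(D_n\,|\,\mathcal C_n)$ and $\E[w_n\one_{D_n}]/\E[w_n]$ are both at most $e^{-cN}$ for $n$ large. So it remains to prove that the events in 2) and 3) form negligible sequences. In each case we use Propositions 4.1 and 4.2 finitely many times, so that one value of $T$ can be used throughout.

\head{The trajectory.} Let $0<\delta<v/5$. Outside a negligible sequence of events, the following three bounds hold:
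$$\max_{j\le K}\Big|\sum_{k\le j}|I_k|-vjT\Big|\le\delta N,\qquad\mathcal O_n\le\delta N,$$
$$\max_{j\le K}\ \max_{jm\le i\le(j+1)m}\Big|\frac{S_i}s-x_j\Big|\le\delta N.$$
The first is Proposition 4.1 with $G=1$, and the second is Proposition 4.2. By (\ref{expmom}), the third fails with probability $O(Ne^{-c\delta N})$ for every $c>0$, which suffices because $w_n\le1$.

The union of the $I_k$ is the interval $[\min_jx_j,\max_jx_j]$. Put $\xi'=1$ if the minimum is first reached before the maximum, and $\xi'=-1$ otherwise. The increments $x_k-x_{k-1}$ of sign $\xi'$ have total length at least $|\bigcup_k I_k|$. So the other increments have total length at most $\mathcal O_n$. Hence, for all $j\le K$,
$$\Big|x_j-\xi'\sum_{k\le j}|I_k|\Big|\le2\mathcal O_n,\qquad\text{and so}\qquad|x_j-\xi'vjT|\le3\delta N.$$

Let $i\le n$ and $j=\lfloor i/m\rfloor$. Then $|jT-i/(\sigma^2h^2)|=o(N)$, uniformly in $i$. Using the third bound and multiplying by $s$, we get, for $n$ large,
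$$\max_{i\le n}\Big|S_i-\xi'\,\frac vh\,i\Big|\le5\delta\,\frac nh.$$
Since $5\delta<v$, the case $i=n$ shows that $\xi'=\xi$. As $\delta$ is arbitrarily small, this proves 2).

\head{The local times.} The two measures compared in 3) are probability measures on $(0,\infty)$, and on such measures the vague and weak topologies coincide. So we may assume that $g$ is Lipschitz, with compact support in $(0,\infty)$. Put $G(u)=ug(u)$. Then
$$\frac1n\sum_{i<n}g\Big(\frac{\ell_n(S_i)}h\Big)=\frac1N\int G(\lambda),\qquad\int_0^\infty g(u)\,u\psi(u)^2du=\langle G\rangle.$$

Let $\delta>0$. Choose $M\ge1$ such that $G$ vanishes on $[M,\infty)$ and $\langle u\wedge M\rangle\ge1-\delta$. By Propositions 4.1 and 4.2, outside a negligible sequence of events,
$$|\Sigma_K(G)-N\langle G\rangle|\le2\delta N,\qquad\Sigma_K(u\wedge M)\ge(1-3\delta)N,\qquad\mathcal O_n\le\frac{\delta N}M.$$

Let $U$ be the set of points which belong to exactly one interval $I_k$, $k\le K$. Then $\sum_k|I_k\setminus U|\le2\mathcal O_n$. Define $\lambda^*=\lambda_k\wedge M$ on $I_k\cap U$, and $\lambda^*=0$ outside $U$. We have $0\le\lambda^*\le\lambda$, and
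$$\int\lambda^*\ge\Sigma_K(u\wedge M)-2M\mathcal O_n\ge(1-5\delta)N.$$
Since $\int\lambda=N$, it follows that $\int|\lambda-\lambda^*|\le5\delta N$. Moreover $G(0)=0$ and $G(u\wedge M)=G(u)$, so that $|\int G(\lambda^*)-\Sigma_K(G)|\le2\|G\|_\infty\mathcal O_n$. Altogether,
$$\Big|\frac1N\int G(\lambda)-\langle G\rangle\Big|\le\big(5\operatorname{Lip}(G)+2\|G\|_\infty+2\big)\,\delta.$$
This proves 3), and completes the proof of the Theorem. \cqfd

\section{Examples}

\head{I) First example} (the conjecture of M\"orters and Sidorova).

Let $S$ be the simple random walk and let $p<\infty$. For $1<\alpha<(p+1)/2$, the event $\{\Lambda_n\le n^\alpha\}$ corresponds to $h=n^{(\alpha-1)/(p-1)}$. Conditionally on this event, the Theorem gives
$$\frac{\max_{i\le n}|S_i|}{n^{(p-\alpha)/(p-1)}}\longrightarrow v_p\qquad\text{in probability},$$
and the same holds for $|S_n|$. By symmetry, the two directions are equally likely.

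More generally, the conditioning of \cite{MS} is $\{\Lambda_n\le\varepsilon_n\E[\Lambda_n]\}$, where $\varepsilon_n\to0$ and $\varepsilon_n\E[\Lambda_n]/n\to\infty$. We have $\Lambda_n\le n\max_x\ell_n(x)^{p-1}$, and all the moments of $\max_x\ell_n(x)/\sqrt n$ are bounded. So the invariance principle gives $\E[\Lambda_n]\sim C_p\,n^{(p+1)/2}$, where
$$C_p=\int_\R\E[(L_1^x)^p]\,dx=\frac2{p+1}\,\E\big[|B_1|^{p+1}\big].$$
Here we have used that $L_1^x$ has the law of $(|B_1|-|x|)_+$. Thus $h\sim(C_p\varepsilon_n)^{1/(p-1)}\sqrt n$. Under the conditioned law,
$$\frac{\max_{i\le n}|S_i|}{\sqrt n\ \varepsilon_n^{-1/(p-1)}}\longrightarrow v_p\,C_p^{-1/(p-1)}\qquad\text{in probability}.$$
This is the conjectured law of large numbers.

\head{II) Second example} (double points).

For $p=2$, the number $\mu_2$ is the value of $b$ for which the principal eigenvalue of $2uf''+2f'+(bu-u^2)f$ in $L^2(du)$ vanishes. This is the free energy $a^*\approx2.19$ of the Edwards model \cite{HHK1}. Let $b^*\approx1.11$ be the speed of that model, which is the inverse of the derivative of this eigenvalue at $a^*$. We have $\beta=(2a^*/3)^3$, and scaling gives
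$$\kappa_2=\frac4{27}(a^*)^3\approx1.55,\qquad v_2=\frac23\,a^*b^*\approx1.62.$$

\head{III) Third example} (triple points).

For $p=3$, the operator is a harmonic oscillator. We find $\beta=2$, $a=4$ and $\psi(u)^2=2e^{-u^2}$, so that
$$\kappa_3=2,\qquad v_3=\sqrt\pi.$$
Hence
$$\log\Pb\Big(\sum_x\ell_n(x)^3\le nh^2\Big)\sim-\frac{2n}{\sigma^2h^2}.$$
On this event, the walk moves at speed $\sqrt\pi/h$. The local time at a uniformly chosen point of its trajectory, divided by $h$, converges to the Rayleigh law $2ue^{-u^2}du$.

\head{IV) Fourth example} (bounded local times).

For $p=\infty$, the function $\psi$ is proportional to $\mathrm J_0(j_0u)$ on $[0,1]$, where $\mathrm J_0$ is the Bessel function of order zero. Therefore
$$\kappa_\infty=2j_0^2,\qquad v_\infty=\frac{\int_0^1\mathrm J_0(j_0u)^2\,du}{\int_0^1u\,\mathrm J_0(j_0u)^2\,du}\approx3.5.$$
A walk which visits no site more than $h$ times before time $n$ moves at speed $v_\infty/h$, whatever the law of its steps.

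The constant $2j_0^2$ is the one found by Cs\'aki and F\"oldes \cite{CF} for the maximum of Brownian local time. The speed $v_\infty$ differs from the speed $4.586\dots$ of \cite{BB}, where the Brownian motion is conditioned up to a hitting time rather than a fixed time. This dependence on the form of the conditioning was pointed out by Mottram \cite{Mo}.

\head{Remark 6.1.} The exponential moment is used only through (\ref{expmom}), which is not needed when $G=0$. So part 1) of the Theorem holds under a finite variance assumption.

\head{Remark 6.2.} Our estimates are sharp only on the exponential scale $N$, and say nothing about the fluctuations of $|S_n|$. By analogy with \cite{HHK1}, one may expect them to be Gaussian and of order $\sqrt n$. We do not prove this here.

\begin{thebibliography}{99}
\bibitem{BB} I. Benjamini and N. Berestycki, Random paths with bounded local time, \emph{J. Eur. Math. Soc.} 12 (2010), 819--854.
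\bibitem{BY} P. Biane and M. Yor, Valeurs principales associ\'ees aux temps locaux browniens, \emph{Bull. Sci. Math.} 111 (1987), 23--101.
\bibitem{Bo} A. N. Borodin, On the asymptotic behavior of local times of recurrent random walks with finite variance, \emph{Theory Probab. Appl.} 26 (1982), 758--772.
\bibitem{CF} E. Cs\'aki and A. F\"oldes, How small are the increments of the local time of a Wiener process?, \emph{Ann. Probab.} 14 (1986), 533--546.
\bibitem{GH} A. Greven and F. den Hollander, A variational characterization of the speed of a one-dimensional self-repellent random walk, \emph{Ann. Appl. Probab.} 3 (1993), 1067--1099.
\bibitem{HHK1} R. van der Hofstad, F. den Hollander and W. K\"onig, Central limit theorem for the Edwards model, \emph{Ann. Probab.} 25 (1997), 573--597.
\bibitem{HHK2} R. van der Hofstad, F. den Hollander and W. K\"onig, Weak interaction limits for one-dimensional random polymers, \emph{Probab. Theory Related Fields} 125 (2003), 483--521.
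\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.
\bibitem{Le} C. Leuridan, Le th\'eor\`eme de Ray--Knight \`a temps fixe, \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686, Springer, 1998, 376--396.
\bibitem{MO} P. M\"orters and M. Ortgiese, Small value probabilities via the branching tree heuristic, \emph{Bernoulli} 14 (2008), 277--299.
\bibitem{MS} P. M\"orters and N. Sidorova, A class of weakly self-avoiding walks, \emph{J. Stat. Phys.} 133 (2008), 255--269.
\bibitem{Mo} E. Mottram, A universal exponent for Brownian entropic repulsion, arXiv:1411.6943.
\bibitem{Na} J. Najnudel, Penalizations of the Brownian motion by a functional of its local times, arXiv preprint, January 2007.
\end{thebibliography}
\end{document}
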